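# A Short Proof of the Strong Secrecy Inner Bound for Cooperative Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Kramer, Permuter and Cuff established an inner bound on the strong secrecy-capacity region of a broadcast channel with a one-sided decoder link and one confidential message. A short, self-contained proof of their theorem is given. Their double-binned codebook is replaced by one random set of sequences for each pair of public and confidential messages, and the encoder samples the target distribution conditioned on that set. One variance computation gives both successful encoding and secrecy, and one application of Markov's inequality handles both decoders. No bin rates are introduced, so none have to be eliminated. The convexity and cardinality assertions are also proved, with $|\mathcal U_0|\le|\mathcal X|+3$ in place of $|\mathcal X|+5$.

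## I. Introduction

A link between the receivers of a broadcast channel (BC) can raise the transmission rates, but it can also carry information that should stay secret. Goldfeld, Kramer, Permuter and Cuff [1] studied a BC in which Receiver 1 helps Receiver 2 over such a link while its own message must remain hidden from Receiver 2. Their main theorem is an inner bound on the secrecy-capacity region, and it supplies the direct parts of their capacity results for semi-deterministic and physically degraded BCs. This paper gives a simpler proof of that theorem.

The model descends from the wiretap channels of Wyner [2] and of Csiszár and Körner [3]. Strong secrecy asks that the unnormalized leakage vanish, and it is commonly proved through channel resolvability [4], [5], [6]. The proof in [1] takes this route. It builds a Marton code with two layers of bins and a likelihood encoder [7], and proves a resolvability lemma by two applications of a soft-covering theorem from [8]. It then proves a typicality lemma, transfers both lemmas to the BC through an auxiliary codebook ensemble, and ends with Fourier–Motzkin elimination.

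We know of no other published proof of the theorem, but two general methods shorten arguments of this type. Output statistics of random binning [9] bins the auxiliary sequences, compares two protocols, and then removes the shared randomness and the bin rates. The Poisson matching lemma [10] dispenses with the multicoding index, but its wiretap code keeps a randomization index and a soft-covering step. For a related quantum problem with two confidential messages, Belzig, Ghosal, Salek and Smith [11] use a double-binned code, with separate estimates for encoding and for secrecy.

In our proof, each sequence is admitted to the set of a message independently, with one fixed probability. The rescaled membership indicators are then independent weights of mean one. Their variance controls the encoder and the leakage. Their mean makes the analysis of Decoder 1 identical to that of the ordinary superposition decoder at Receiver 2. The code has no index other than the messages, and the analysis takes place in a single random experiment.

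The ingredients have precedents. The message splitting and the use of the link are those of [1]. Sampling a distribution conditioned on a hash bin is Muramatsu's constrained random number generator [12]; see also [9], [13]. The observation that the secrecy condition implies the encoding condition appears in [9], and the variance computation is the one behind the leftover hash lemma [14]. Comparing normalized with unnormalized weights underlies the likelihood encoder and is explicit in [11]. Bounding a pairwise error by Markov's inequality is standard [15]. Our cardinality argument is a convex-decomposition form of the method of [16], [17], and a support reduction by concavity is also used in [11]. The contribution is a code for which these ideas reduce to one short lemma and a union bound.

Section II fixes notation and Section III states the lemma. Section IV defines the problem and states the theorem. Section V contains all proofs, and Section VI concludes.

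## II. Notations and Preliminaries

Alphabets are finite, logarithms are to base 2, and $H_b$ is the binary entropy function. Boldface letters denote sequences of length $n$. For a probability mass function (PMF) $q$, the same letter denotes its marginals and conditionals. For a real function $f$ on a finite set, $\|f\|=\sum_\omega|f(\omega)|$. If $z$ is a function of $\omega$, then $f_Z$ is the marginal obtained by summing $f$ over the points with a given $z$. Note that $\|f_Z\|\le\|f\|$.

Besides Markov's inequality and basic properties of entropy, we use four textbook facts.

1. *Hoeffding's inequality.* The probability that an average of $n$ bounded i.i.d. variables deviates from its mean by more than a fixed $\delta>0$ decays exponentially in $n$.
2. *Coupling.* Two PMFs $P,P'$ have a coupling whose coordinates differ with probability $\frac12\|P-P'\|$.
3. *Fano's inequality.* If $O,O'$ take values in $\mathcal O$ and $\mathbb P(O\ne O')\le\gamma\le\frac12$, then $H(O|O')\le H_b(\gamma)+\gamma\log|\mathcal O|$.
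4. *Vertices.* A nonempty bounded set of nonnegative vectors defined by $r$ linear equations is the convex hull of finitely many vertices, each with at most $r$ nonzero coordinates.

## III. A Random Conditioning Lemma for Strong Secrecy

Let $q$ be a PMF on a finite set of points $\omega$. Let $u$ and $z$ be functions of $\omega$, and let $v$ be a function of $z$. In the application, $v$ is what the encoder has already chosen, $u$ is what it chooses next, and $z$ is what the eavesdropper may know.

Fix $\lambda>0$. Let the random set $\mathcal S$ contain each possible value of $u$ independently with probability $1/(1+\lambda)$. The weights

$$
\xi(u)=(1+\lambda)\,\mathbf 1_{\{u\in\mathcal S\}}\tag{1}
$$

are independent, with mean $1$ and variance $\lambda$. Given $\mathcal S$, define the PMF

$$
P^{\mathcal S}(\omega)=q(v)\,q(\omega\mid v,\,U\in\mathcal S),\tag{2}
$$

where the condition $U\in\mathcal S$ is dropped if $q(U\in\mathcal S\mid v)=0$.

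**Lemma 1 (Random Conditioning).** *Suppose that $q(u|z)\le\theta$ at every point of a fixed set $\mathcal T$, and put $\Delta=2q(\mathcal T^c)+\sqrt{\lambda\theta}$. Then*

$$
\mathbb E\,P^{\mathcal S}\{\omega\notin\mathcal T\ \text{or}\ u\notin\mathcal S\}\le2\Delta,\tag{3}
$$

$$
\mathbb E\,\|P^{\mathcal S}_Z-q_Z\|\le2\Delta.\tag{4}
$$

The proof is in Section V-A.

## IV. Cooperative Broadcast Channels with One Confidential Message

### A. Problem Definition

Let $W_{Y_1,Y_2|X}$ be a discrete memoryless BC. The messages $M_0,M_1,M_2$ are independent, and $M_i$ is uniform on a set of size $2^{nR_i}$.

**Definition 1 (Code).** An $(n,R_{12},R_0,R_1,R_2)$ code consists of a stochastic encoder from the messages to $\mathcal X^n$, a link message $M_{12}=g(\mathbf Y_1)$ taking at most $2^{nR_{12}}$ values, and two decoders. Decoder 1 estimates $(M_0,M_1)$ from $\mathbf Y_1$. Decoder 2 estimates $(M_0,M_2)$ from $(M_{12},\mathbf Y_2)$.

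Let $P_e$ be the probability that either decoder errs, and let $\ell=I(M_1;M_{12},\mathbf Y_2)$ be the leakage.

**Definition 2 (Secrecy-Capacity Region).** A rate tuple is achievable if for every $\epsilon>0$ some code with these rates has $P_e\le\epsilon$ and $\ell\le\epsilon$. The closure of the set of achievable tuples is denoted by $\mathcal C_{\mathsf S}$.

### B. The Inner Bound

**Theorem 1 (Inner Bound [1, Theorem 1]).** *Let $\mathcal R_{\mathsf I}$ be the closure of the set of $(R_{12},R_0,R_1,R_2)\in\mathbb R_+^4$ that satisfy*

$$
\begin{aligned}
R_1&\le I(U_1;Y_1|U_0)-I(U_1;U_2,Y_2|U_0),\\
R_0+R_1&\le I(U_0,U_1;Y_1)-I(U_1;U_2,Y_2|U_0),\\
R_0+R_2&\le I(U_0,U_2;Y_2)+R_{12},\\
R_0+R_1+R_2&\le I(U_0,U_1;Y_1)+I(U_2;Y_2|U_0)-I(U_1;U_2,Y_2|U_0)
\end{aligned}\tag{5}
$$

*for some joint PMF $Q_{U_0,U_1,U_2,X}W_{Y_1,Y_2|X}$. Then $\mathcal R_{\mathsf I}\subseteq\mathcal C_{\mathsf S}$. The region $\mathcal R_{\mathsf I}$ is convex, and it is unchanged by the restrictions $|\mathcal U_0|\le|\mathcal X|+3$ and $|\mathcal U_1|,|\mathcal U_2|\le|\mathcal X|$.*

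The statement in [1] has the weaker bound $|\mathcal U_0|\le|\mathcal X|+5$. The inclusion is proved in Section V-B and the other assertions in Section V-C. Both sections use the abbreviations

$$
\begin{aligned}
a_1&=I(U_1;Y_1|U_0)-I(U_1;U_2,Y_2|U_0), & b_1&=I(U_0;Y_1),\\
a_2&=I(U_2;Y_2|U_0), & b_2&=I(U_0;Y_2).
\end{aligned}
$$

The right sides of (5) are then $a_1$, $\;a_1+b_1$, $\;a_2+b_2+R_{12}$ and $a_1+a_2+b_1$.

## V. Proofs

### A. Proof of Lemma 1

Consider the unnormalized measure $\tilde P(\omega)=q(\omega)\xi(u)$, whose expectation is $q$. For each $z$,

$$
\tilde P_Z(z)-q(z)=q(z)\sum_u q(u|z)\big(\xi(u)-1\big).
$$

The part of the sum with $q(u|z)\le\theta$ has mean zero and variance at most $\lambda\theta\sum_uq(u|z)=\lambda\theta$. Its expected absolute value is therefore at most $\sqrt{\lambda\theta}$. The remaining pairs $(u,z)$ have total probability at most $q(\mathcal T^c)$, and $\mathbb E|\xi(u)-1|\le2$. Summing over $z$ gives

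$$
\mathbb E\|\tilde P_Z-q_Z\|\le\Delta.\tag{6}
$$

On the points with a given $v$, the measure $\tilde P$ is a scalar multiple of $P^{\mathcal S}$, and $P^{\mathcal S}$ has total mass $q(v)$ there. Since $v$ is a function of $z$,

$$
\|\tilde P-P^{\mathcal S}\|=\|\tilde P_V-q_V\|\le\|\tilde P_Z-q_Z\|.\tag{7}
$$

Now (4) follows from (6), (7) and the triangle inequality. For (3), note that $\tilde P$ vanishes where $u\notin\mathcal S$, so the event in (3) has expected $\tilde P$-measure $q(\mathcal T^c)$. By (6) and (7), replacing $\tilde P$ with $P^{\mathcal S}$ adds at most $\Delta$. ∎

### B. Proof of Theorem 1: Achievability

Fix $Q$ and a rate tuple satisfying (5).

**Message Splitting:** Put $r_1=R_1$, $r_2=\min\{R_2,a_2\}$, $R_{20}=R_2-r_2$ and $r_0=R_0+R_{20}$. Write $c_1=0$ and $c_2=R_{12}$. Since $r_0=\max\{R_0,R_0+R_2-a_2\}$, the bounds (5) give

$$
r_i\le a_i,\qquad r_0+r_i-c_i\le a_i+b_i,\qquad i=1,2.
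$$

As $\mathcal C_{\mathsf S}$ is closed, we may lower each positive number among $R_0,R_{20},r_1,r_2$ to a nearby rational, and raise $R_{12}$ to a nearby rational. Then, for some $\delta>0$ and $i=1,2$,

$$
\begin{aligned}
r_i&\le a_i-5\delta &&\text{unless } r_i=0,\\
r_0+r_i-c_i&\le a_i+b_i-5\delta &&\text{unless } r_0=0.
\end{aligned}\tag{8}
$$

Let $n$ run through the multiples of a common denominator, so that the messages are bit strings. Split $M_2$ into $M_{20}$, of rate $R_{20}$, and $J_2$, of rate $r_2$. Put $K=(M_0,M_{20})$ and $J_1=M_1$. It suffices that Decoder $i$ recover $(K,J_i)$. Let $\beta(k)$ be the first $nR_{12}$ bits of $k$, padded with zeros if necessary.

**Parameters:** Let $q$ be the $n$-fold product of $Q_{U_0,U_1,U_2,X}W_{Y_1,Y_2|X}$, a PMF on tuples $\omega=(\mathbf u_0,\mathbf u_1,\mathbf u_2,\mathbf x,\mathbf y_1,\mathbf y_2)$. Put $h=H(U_1|U_0,U_2,Y_2)$, so that $H(U_1|U_0,Y_1)=h-a_1$. Let $\mathcal T$ consist of the tuples in the support of $q$ that satisfy

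$$
q(\mathbf u_1|\mathbf u_0,\mathbf u_2,\mathbf y_2)\le2^{-n(h-\delta)},\tag{9a}
$$

$$
q(\mathbf u_1|\mathbf u_0,\mathbf y_1)\ge2^{-n(h-a_1+\delta)},\tag{9b}
$$

$$
q(\mathbf y_2|\mathbf u_0,\mathbf u_2)\ge2^{n(a_2-\delta)}q(\mathbf y_2|\mathbf u_0),\tag{9c}
$$

$$
q(\mathbf y_i|\mathbf u_0)\ge2^{n(b_i-\delta)}q(\mathbf y_i),\qquad i=1,2.\tag{9d}
$$

After taking logarithms, each condition is a one-sided bound on the deviation of an i.i.d. average from its mean. Hence $q(\mathcal T^c)$ decays exponentially. We apply Lemma 1 with

$$
u=\mathbf u_1,\quad v=(\mathbf u_0,\mathbf u_2),\quad z=(\mathbf u_0,\mathbf u_2,\mathbf y_2),\quad \theta=2^{-n(h-\delta)},\quad\lambda=2^{n(h-2\delta)}.
$$

Its hypothesis is (9a), and $\Delta=2q(\mathcal T^c)+2^{-n\delta/2}$ decays exponentially.

**Codebook:** Independently for each $k$, draw $\mathbf U_0(k)\sim q(\mathbf u_0)$. Given these, draw the words $\mathbf U_2(k,j_2)\sim q(\mathbf u_2|\mathbf U_0(k))$ independently. Independently of all these words and of one another, draw sets $\mathcal S(k,j_1)\subseteq\mathcal U_1^n$ as in Section III. Denote their weights (1) by $\xi_{k,j_1}$.

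**Encoder:** To send $(k,j_1,j_2)$, set $v=(\mathbf u_0,\mathbf u_2)=(\mathbf U_0(k),\mathbf U_2(k,j_2))$ and $\mathcal S=\mathcal S(k,j_1)$. Draw $\mathbf u_1$ from $q(\cdot|v)$ conditioned on $\mathcal S$, dropping the condition if it has probability zero. Transmit $\mathbf x\sim q(\cdot|\mathbf u_0,\mathbf u_1,\mathbf u_2)$.

Over the codebook ensemble, $v$ has law $q_V$ and is independent of $\mathcal S$. Thus, given the messages and $\mathcal S$, the tuple $\omega$ produced by the encoder and the channel has exactly the law (2).

**Decoding and Cooperation:** The receivers assign to each pair $(k',j')$ the scores

$$
\begin{aligned}
L_1(k',j')&=\sum_{\mathbf u\in\mathcal U_1^n}q\big(\mathbf u,\mathbf y_1\,\big|\,\mathbf U_0(k')\big)\,\xi_{k',j'}(\mathbf u),\\
L_2(k',j')&=q\big(\mathbf y_2\,\big|\,\mathbf U_0(k'),\mathbf U_2(k',j')\big).
\end{aligned}
$$

Decoder 1 outputs a maximizer $(\hat k,\hat j)$ of $L_1$ and sends $M_{12}=\beta(\hat k)$. Decoder 2 maximizes $L_2$ subject to $\beta(k')=M_{12}$. Ties are broken in a fixed order.

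**Error Probability Analysis:** Fix the transmitted triple $(k,j_1,j_2)$. A *rival* at Decoder $i$ is a pair $(k',j')\ne(k,j_i)$, where for $i=2$ we also require $\beta(k')=\beta(k)$. Let $\mathcal E$ be the event that, at either decoder, some rival scores at least as high as the true pair. Outside $\mathcal E$, Decoder 1 is correct, so $M_{12}=\beta(k)$ and Decoder 2 is correct too.

By (3), with probability at least $1-2\Delta$ we have $\omega\in\mathcal T$ and $\mathbf u_1\in\mathcal S$. Condition on any such $(\omega,\mathcal S)$. The true scores then satisfy

$$
L_i(k,j_i)\ge2^{n(a_i-3\delta)}q(\mathbf y_i|\mathbf u_0)\ge2^{n(a_i+b_i-4\delta)}q(\mathbf y_i)>0.\tag{10}
$$

For $i=1$, the first inequality follows by keeping only the term $\mathbf u=\mathbf u_1$ and using $\xi_{k,j_1}(\mathbf u_1)\ge\lambda$ and (9b). For $i=2$ it follows from (9c). The second inequality is (9d).

The encoder consulted only $\mathbf U_0(k)$, $\mathbf U_2(k,j_2)$ and $\mathcal S(k,j_1)$. The rest of the codebook therefore still has its generating law given $\mathbf U_0(k)=\mathbf u_0$. Averaging over the weights when $i=1$, and over $\mathbf U_2(k',j')$ when $i=2$, turns a rival's score into $q(\mathbf y_i|\mathbf U_0(k'))$. Hence its conditional mean is

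$$
\mathbb E\big[L_i(k',j')\,\big|\,\omega,\mathcal S\big]=
\begin{cases}
q(\mathbf y_i|\mathbf u_0),&k'=k,\\
q(\mathbf y_i),&k'\ne k.
\end{cases}
$$

By (10) and Markov's inequality, a rival reaches the true score with probability at most $2^{-n(a_i-3\delta)}$ in the first case and $2^{-n(a_i+b_i-4\delta)}$ in the second.

There are $2^{nr_i}-1$ rivals of the first kind. There are none of the second kind if $r_0\le c_i$, and fewer than $2^{n(r_0+r_i-c_i)}$ otherwise. By (8), each kind contributes at most $2^{-n\delta}$ at each decoder, so

$$
\mathbb P(\mathcal E)\le2\Delta+4\cdot2^{-n\delta}.\tag{11}
$$

**Security Analysis:** For a fixed codebook, let $e$ be the probability of $\mathcal E$ under uniform messages. Let $d$ be the average over $(k,j_1,j_2)$ of

$$
\tfrac12\big\|P_{\mathbf Y_2|k,j_1,j_2}-q\big(\cdot\,\big|\,\mathbf U_0(k),\mathbf U_2(k,j_2)\big)\big\|,
$$

where $P_{\mathbf Y_2|k,j_1,j_2}$ is the output law induced by the code. Since $v\sim q_V$ is independent of $\mathcal S$, the ensemble mean of $d$ is $\frac12\mathbb E\|P^{\mathcal S}_Z-q_Z\|$, which is at most $\Delta$ by (4). Together with (11), this shows that some codebook has

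$$
e+d\le\gamma:=3\Delta+4\cdot2^{-n\delta}.
$$

Fix that codebook. Then $P_e\le\gamma$.

Given the messages, couple $\mathbf Y_2$ optimally with a sequence $\mathbf Y_2'$ of law $q(\cdot\,|\,\mathbf U_0(K),\mathbf U_2(K,J_2))$, so that $\mathbb P(\mathbf Y_2\ne\mathbf Y_2')=d$. Put

$$
O=(M_{12},\mathbf Y_2),\qquad O'=(\beta(K),\mathbf Y_2').
$$

The law of $O'$ given the messages depends only on $(K,J_2)$, so $O'$ is independent of $M_1$. Moreover, $\mathbb P(O\ne O')\le e+d\le\gamma$. For large $n$, Fano's inequality gives

$$
\ell=I(M_1;O)\le I(M_1;O')+H(O|O')\le H_b(\gamma)+n\gamma\big(R_{12}+\log|\mathcal Y_2|\big).
$$

Since $\gamma$ decays exponentially, so do $P_e$ and $\ell$. This proves $\mathcal R_{\mathsf I}\subseteq\mathcal C_{\mathsf S}$. ∎

**Remark 1 (The Link Message).** The link carries $\beta(\hat K)$, which can depend on $M_1$ when Decoder 1 errs. The security analysis in [1] works with the bin index of the transmitted public message. Here the term $e$ in the coupling accounts for the difference.

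### C. Proof of Theorem 1: Convexity and Cardinality Bounds

The constraints (5) are linear in the rates and in $(a_1,a_2,b_1,b_2)$. They only weaken when one of these four quantities increases.

**Convexity:** Given two PMFs, let a random variable $T$ select between them, and replace $U_0$ with $(U_0,T)$. Then $a_1$ and $a_2$ are averaged. Each $b_i$ is at least its average, because $I(U_0,T;Y_i)\ge I(U_0;Y_i|T)$. So the union of the regions (5) is convex, and hence so is its closure.

**Alphabets of $U_1$ and $U_2$:** Fix $s\in\{1,2\}$. For each $u_0$ of positive probability, the PMF $Q(u_s|u_0)$ lies in the set of nonnegative vectors $\pi$ on its support that satisfy

$$
\sum_{u_s}\pi(u_s)\,Q(x|u_0,u_s)=Q(x|u_0),\qquad x\in\mathcal X.
$$

These $|\mathcal X|$ equations force $\sum\pi=1$. By Fact 4, $Q(u_s|u_0)$ is a mixture of solutions, each supported on at most $|\mathcal X|$ points. Let $T$ label the component. That is, draw $T$ given $U_0$, draw $U_s$ from that component, and draw the other variables given $(U_0,U_s)$ as before.

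The old variables keep their joint law. Given $(U_0,U_s)$, the label $T$ is independent of the other variables. Given $U_0$ alone, it is independent of $(X,Y_1,Y_2)$, by the displayed equations.

Now replace $U_0$ with $(U_0,T)$. The second independence shows that $H(Y_i|U_0)$ is unchanged. Thus $b_i$ is unchanged and $I(U_i;Y_i|U_0)$ does not decrease, for $i=1,2$. The first independence gives

$$
I(U_1;U_2,Y_2|U_0,T)\le I(U_1;U_2,Y_2|U_0).
$$

Indeed, adjoining $T$ to the side that contains $U_s$ leaves the mutual information on the right unchanged, and the chain rule then gives the inequality. So none of $a_1,a_2,b_1,b_2$ decreases.

Do this for $s=1$ and then for $s=2$. Further conditioning cannot enlarge a support, so given the new $U_0$, each of $U_1,U_2$ takes at most $|\mathcal X|$ values. Relabeling these values separately for each $u_0$ changes none of the four quantities and gives $|\mathcal U_1|,|\mathcal U_2|\le|\mathcal X|$.

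**Alphabet of $U_0$:** Keep all conditional laws given $U_0$, and vary the law $\pi$ of $U_0$. The quantities $Q_X$, $H(Y_1|U_0)$, $H(Y_2|U_0)$, $a_2$ and $a_1$ are linear in $\pi$. Fixing all of them except $a_1$ takes $|\mathcal X|+3$ equations, which force $\sum\pi=1$ and also fix $b_1$ and $b_2$. By Fact 4, $a_1$ is maximized under these equations at a vertex with at most $|\mathcal X|+3$ nonzero coordinates. ∎

## VI. Summary and Concluding Remarks

The inner bound of [1] was proved, together with its convexity and cardinality assertions, from one variance estimate and textbook facts. The two bin rates of the original code are replaced by the single density $1/(1+\lambda)$. The reason one parameter suffices is (7): the encoder's normalization error is a marginal of the discrepancy seen by the eavesdropper, so the bound that gives secrecy also gives successful encoding. The resulting codes have exponentially small error probability and leakage.

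## References

[1] Z. Goldfeld, G. Kramer, H. H. Permuter, and P. Cuff, "Strong secrecy for cooperative broadcast channels," *IEEE Trans. Inf. Theory*, vol. 63, no. 1, 2017. arXiv:1601.01286.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, no. 8, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[4] I. Csiszár, "Almost independence and secrecy capacity," *Probl. Inf. Transm.*, vol. 32, no. 1, 1996.

[5] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[6] M. R. Bloch and J. N. Laneman, "Strong secrecy from channel resolvability," *IEEE Trans. Inf. Theory*, vol. 59, no. 12, 2013.

[7] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, no. 4, 2016.

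[8] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013.

[9] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, no. 11, 2014. arXiv:1203.0730.

[10] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, vol. 67, no. 5, 2021. arXiv:1812.03616.

[11] P. Belzig, S. Ghosal, F. Salek, and G. Smith, "Quantum broadcast channels with mutually confidential messages," arXiv:2609.26750, 2026.

[12] J. Muramatsu, "Channel coding and lossy source coding using a constrained random number generator," arXiv:1302.0951, 2013.

[13] J. M. Renes and R. Renner, "Noisy channel coding via privacy amplification and information reconciliation," *IEEE Trans. Inf. Theory*, vol. 57, no. 11, 2011.

[14] R. Impagliazzo, L. A. Levin, and M. Luby, "Pseudo-random generation from one-way functions," in *Proc. 21st ACM Symp. Theory of Computing*, 1989.

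[15] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[16] A. Gohari and V. Anantharam, "Evaluation of Marton's inner bound for the general broadcast channel," *IEEE Trans. Inf. Theory*, vol. 58, no. 2, 2012.

[17] V. Anantharam, A. Gohari, and C. Nair, "On the evaluation of Marton's inner bound for two-receiver broadcast channels," *IEEE Trans. Inf. Theory*, vol. 65, no. 3, 2019.
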